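# The microscopic FENE model with measure data: the sharp condition on the velocity gradient and all nonnegative solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the FENE Fokker–Planck equation for $b>2$ under the Liu–Shin boundary condition, which prescribes the ratio of the density to the distance from the boundary. We prove well-posedness for finite measures as initial data, $L^1$ boundary data, and velocity gradients of any size in $L^{2,\infty}(0,T)$. The space $L^{2,\infty}$ is optimal among rearrangement-invariant conditions. We also classify all nonnegative solutions, without assuming a boundary condition.

## 1. Introduction

Fix $n\ge2$, $b>2$ and $T>0$. Put $B=\{m\in\mathbb R^n:|m|^2<b\}$, $\rho=b-|m|^2$ and $\Sigma=[0,T)\times\partial B$. For a matrix function $\kappa\in L^1(0,T)$, the microscopic FENE equation is

$$\partial_tf=L^*f:=\tfrac12\Delta f-\operatorname{div}(vf),\qquad v(t,m)=\kappa(t)m-\frac{bm}{2\rho}.\tag{1}$$

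We write $L=\frac12\Delta+v\cdot\nabla$. We do not require $\operatorname{tr}\kappa=0$.

### Previous results

Liu and Shin [1] solved (1) with $f/\rho=0$ on $\partial B$, for continuous trace-free $\kappa$ and $f_0\in L^2(\rho^{-b/2}dm)$. Their solution is unique in a weighted energy space, and any weaker rate of vanishing destroys uniqueness.

The strongest result I know for this boundary value problem is their sequel [2, Section 3]. For $b>2$ it allows trace-free $\kappa\in L^2(0,T)$, the same initial data, and boundary values $f/\rho=q$, where $q$ is $C^1$ in time with values in a weighted $H^1$ space. Uniqueness is again in the energy space.

Masmoudi [3] treats the zero-flux problem in weighted $L^2$ spaces. The associated stochastic equation is studied in [4] and belongs to the theory of monotone equations [5]. For bounded $\kappa$, uniqueness among probability solutions falls under the Lyapunov function theory of [6], which does not address signed solutions or boundary values.

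### Definitions

A *solution* is a vaguely continuous family $(f_t)_{0\le t\le T}$ of signed Radon measures on $B$, with total variation bounded uniformly in $t$ on each compact set, such that

$$f_t(\varphi)=f_0(\varphi)+\int_0^tf_r(L\varphi)\,dr\qquad\text{for all }\varphi\in C_c^2(B).$$

Nothing is assumed near $\partial B$. This class contains the weak solutions of [1, 2]. By Lemma 8, $f_t$ is a locally integrable function for almost every $t$. We write $\|\cdot\|$ for total variation.

We measure boundary behaviour by

$$N_\delta(f)=\frac1\delta\int_0^T\!\!\int_{\{\delta<\rho<2\delta\}}\frac{|f|}{\rho}\,dm\,dt,\qquad N_*=\liminf_{\delta\to0}N_\delta,\qquad N^*=\limsup_{\delta\to0}N_\delta.$$

Note that $N_*(f+g)\le N_*(f)+N^*(g)$. A function $q\in L^1(\Sigma)$ is extended to be constant along rays, so that $N^*(\rho q)=\|q\|_1/(2\sqrt b)$. Set $c_b=\sqrt b\,(b-2)/2$.

Finally, $\kappa\in L^{2,\infty}$ means $\sup_{\lambda>0}\lambda^2|\{t:|\kappa(t)|>\lambda\}|<\infty$, where $|\kappa|$ is the operator norm.

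### New results

**Theorem 1 (well-posedness).** *Let $\kappa\in L^{2,\infty}(0,T)$. For every finite signed measure $f_0$ on $B$ and every $q\in L^1(\Sigma)$, there is exactly one solution with initial value $f_0$ and*

$$N_*(f-\rho q)=0.\tag{2}$$

*It satisfies $N^*(f-\rho q)=0$ and $f/\rho\in L^1((0,T)\times B)$, and*

$$\|f_t\|\le\|f_0\|+c_b\int_0^t\!\!\int_{\partial B}|q|,\qquad f_t(B)=f_0(B)+c_b\int_0^t\!\!\int_{\partial B}q.$$

*It is nonnegative if $f_0$ and $q$ are. Moreover, two solutions $f,g$ with the same initial value, finite or not, coincide if $N_*(f-g)=0$.*

In Section 2 we construct the transition probabilities $p_{s,t}(x,\cdot)$ of the diffusion generated by $L$, for all $x\in\overline B$. Write $P_{s,t}\mu=\int p_{s,t}(x,\cdot)\,\mu(dx)$. For a measure $\sigma$ on $\Sigma$, put

$$S[f_0,\sigma]_t=P_{0,t}f_0+\int_{[0,t)\times\partial B}p_{s,t}(x,\cdot)\,\sigma(ds,dx).\tag{3}$$

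**Theorem 2 (classification).** *Let $\kappa\in L^{2,\infty}(0,T)$.*

*(a) For finite $f_0$, the map $\sigma\mapsto f=S[f_0,\sigma]$ is a bijection from the finite signed measures on $\Sigma$ onto the solutions with initial value $f_0$ and $N_*(f)<\infty$. It satisfies*

$$C^{-1}\|\sigma\|\le N_*(f)\le N^*(f)\le C\|\sigma\|.$$

*(b) Every nonnegative solution has $f_0(B)<\infty$. On $[0,T)$ it equals $S[f_0,\sigma]$ for a unique nonnegative Radon measure $\sigma$ on $\Sigma$.*

*(c) Suppose $\lambda^2|\{|\kappa|>\lambda\}|\to0$ as $\lambda\to\infty$, as is the case for $\kappa\in L^2$. Then in (a),*

$$\frac1\delta\int_0^T\!\!\int_{\{\delta<\rho<2\delta\}}\phi\,\frac f\rho\ \longrightarrow\ \frac1{b(b-2)}\int_\Sigma\phi\,d\sigma\qquad\text{for all }\phi\in C([0,T]\times\overline B).$$

In particular, on any $[0,T']$ with $T'<T$, a nonnegative solution conserves mass if and only if it satisfies (2) with $q=0$.

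**Theorem 3 (optimality).** *Let $h\ge0$ be nonincreasing and integrable on $(0,T)$, with $h\notin L^{2,\infty}$. Let $\kappa=h(t)\operatorname{diag}(-1,1,0,\dots,0)$. Then there is a solution $f\ge0$ with*

$$f_0=0,\qquad N_*(f)=0,\qquad f_t(B)=1\ \text{ for all }t>0.$$

*If $t^{-1/2}\int_0^th\to\infty$ as $t\to0$, then also $N^*(f)=0$.*

Thus, for every integrable $\kappa\notin L^{2,\infty}$, uniqueness fails for some trace-free matrix function whose norm is equimeasurable with $|\kappa|$.

**Theorem 4 (smoothing).** *Let $\kappa\in L^2(0,T)$, and let $M$ be the probability density proportional to $\rho^{b/2}$. Let $f_t=P_{0,t}\mu$, where $\mu$ is a finite signed measure on $\overline B$. For $1<p<\infty$ and $t>0$,*

$$\|f_t/M\|_{L^p(M\,dm)}\le\|\mu\|\exp\big((p-1)\,b\,(\|\kappa\|_2^2+4/t)\big).$$

*For each $t_0>0$ there is $C$ such that, for $t_0\le t\le T$,*

$$|f(t,m)|\le C\|\mu\|\,\rho^{b/2}\exp\big(C\sqrt{\log(b/\rho)}\big).$$

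Condition (2) is integrated in time. Definition 1 of [1] instead requires $\|f/\rho\|_{L^2(|m|=r)}\to0$ as $r\to\sqrt b$, separately for almost every $t$. That is not enough.

**Corollary 5.** *For $\kappa=0$ there is a nonzero solution $f\in C^\infty([0,T]\times B)$ with $f_0=0$ such that, for every $t$, $f(t,m)/\rho\to0$ uniformly as $|m|\to\sqrt b$.*

So the uniqueness assertion of [1, Theorem 2] is false in the class in which it is stated. Uniqueness in the energy space is unaffected.

The energy solutions of [1, 2] with $q=0$ are the solutions of Theorem 1. Indeed, Hardy's inequality gives $\iint(f/\rho)^2\rho^{-b/2}<\infty$ for them, and Cauchy–Schwarz then gives $N_\delta(f)=O(\delta^{(b-2)/4})$.

Theorem 1 therefore improves [1, 2] in the velocity gradient, the initial data, the boundary data and the uniqueness class. We do not treat the coupled fluid system, or the different boundary conditions that [2] introduces for $b\le2$.

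**Sources of the methods.** We use Khasminskii's Lyapunov function method, Kato's inequality, and the coupling argument of [7]. Theorem 2 is an analogue of Widder's theorem for the heat equation [8, 9]. Normalized boundary traces for elliptic Hardy operators appear in [10]. The space $L^{2,\infty}$ is reached through estimates (7)–(8), Lemma 7, and the moving cutoff in Lemma 9.

## 2. The diffusion and its time near the boundary

Put

$$k(t)=n+b+2b|\kappa(t)|,\qquad\omega(\lambda)=\lambda^2|\{k>\lambda\}|,\qquad K^2=\sup\omega.$$

Then $\kappa\in L^{2,\infty}$ if and only if $K<\infty$, and in that case

$$\int_0^T(k-\lambda)_+\,dt\le\frac{K^2}\lambda,\qquad\int_r^tk\le2K\sqrt{t-r}.\tag{4}$$

For a function of $\rho$, direct calculation gives

$$L\psi(\rho)=|m|^2\Big(2\psi''+\frac b\rho\psi'\Big)-(n+2m\cdot\kappa m)\psi'.\tag{5}$$

Let $\theta=(b-2)/4$ and $\gamma=\theta b$, and define

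$$V_\delta=(1+\rho/\delta)^{-\theta},\qquad U_\delta=-\frac{dV_\delta}{d\rho}=\frac\theta\delta(1+\rho/\delta)^{-1-\theta}.$$

We have $U_\delta\ge c/\delta$ on $\{\rho\le2\delta\}$. Since $V_\delta''\le(1+\theta)U_\delta/\rho$, we also have $2V_\delta''+bV_\delta'/\rho\le-2\theta U_\delta/\rho$. Using $|m|^2=b-\rho$ and $2\theta\le b$, we obtain

$$LV_\delta\le\Big(n+b+2m\cdot\kappa m-\frac{2\gamma}\rho\Big)U_\delta\le-\gamma\frac{U_\delta}\rho+R_\delta,\qquad R_\delta:=\Big(k-\frac\gamma\rho\Big)_+U_\delta.\tag{6}$$

For $\eta>0$, the factor $(k-\eta/\rho)_+$ vanishes unless $\rho>\eta/k$. Hence

$$\Big(k-\frac\eta\rho\Big)_+U_\delta\le C_\eta e_\delta(t),\qquad e_\delta:=\frac k\delta\min\{1,(k\delta)^{1+\theta}\}\le k^{2+\theta}\delta^\theta.\tag{7}$$

The layer-cake formula gives

$$\int_0^Te_\delta\,dt=(2+\theta)\int_0^1u^{\theta-1}\omega(u/\delta)\,du+\int_1^\infty u^{-2}\omega(u/\delta)\,du\le CK^2.\tag{8}$$

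Let $w$ be a Brownian motion in $\mathbb R^n$. The next lemma is in the spirit of [4, 5].

**Lemma 6.** *Let $\kappa\in L^1$. For each $(s,x)\in[0,T]\times\overline B$ there is a unique continuous $\overline B$-valued process $X=X^{s,x}$, adapted to $w$, with $\int_s^Tdt/\rho(X_t)<\infty$ almost surely and*

$$X_t=x+\int_s^tv(r,X_r)\,dr+w_t-w_s.$$

*The quantity $\mathbb E\int_s^Tdt/\rho(X_t)$ is bounded uniformly in $(s,x)$. The law $p_{s,t}(x,\cdot)$ of $X_t$ is weakly continuous in $(s,t,x)$, for $s\le t$.*

*Proof.* The field $m/\rho$ is monotone, being the gradient of the convex function $-\frac12\log\rho$. So two solutions with matrices $\kappa,\tilde\kappa$ and the same noise satisfy, for $t\ge r$,

$$|X_t-\tilde X_t|\le e^{\|\kappa\|_1}\big(|X_r-\tilde X_r|+\sqrt b\,\|\kappa-\tilde\kappa\|_1\big).\tag{9}$$

This gives uniqueness.

Suppose first that $\kappa$ is bounded and $x\in B$. The solution exists up to the first time $\tau_\delta$ at which $\rho(X)\le\delta$. Itô's formula with (6) and (7) gives

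$$2^{-\theta}\,\mathbb P(\tau_\delta\le T)\le V_\delta(x)+C\delta^\theta\to0.$$

So $X$ stays in $B$. For $s\le r\le T$, Itô's formula also gives

$$\gamma\,\mathbb E\int_r^T\frac{U_\delta}\rho(X_t)\,dt\le\mathbb EV_\delta(X_r)+\mathbb E\int_r^TR_\delta(t,X_t)\,dt.\tag{10}$$

In particular,

$$\mathbb E\int_s^T\frac{1_{\{\rho\le2\delta\}}}{\rho}(X_t)\,dt\le C\delta+C\int_0^T\delta e_\delta\,dt.\tag{11}$$

For every $k\in L^1$, the right side tends to zero by dominated convergence.

In general, take $\kappa_j=\kappa1_{\{|\kappa|\le j\}}$ and $x_j\in B$ with $x_j\to x$. By (9), the solutions $X^j$ converge uniformly to a process $X$. Since $e_\delta$ increases with $k$, (11) holds for every $X^j$ with the same right side. Thus the functions $1/\rho(X^j)$ are uniformly integrable for $dt\otimes\mathbb P$. Fatou's lemma and Vitali's theorem show that $X$ solves the equation and satisfies the stated bound. Itô's formula now applies to $X$ and functions in $C^2(\overline B)$, so (10) holds in general.

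Finally, $m\cdot(m-x)\ge-\rho$ implies $L|m-x|^2\le2k$. Therefore

$$|X_t-x|^2\le2\int_s^tk+2\int_s^t(X_r-x)\cdot dw_r.\tag{12}$$

With (9), this gives, for $s\le s'$,

$$\mathbb E\sup_{t\ge s'}|X_t^{s,x}-X_t^{s',x'}|\le C|x-x'|+C\Big(\int_s^{s'}k\Big)^{1/2}.$$

Together with (12) and continuity of paths, this proves joint weak continuity. ∎

**Lemma 7.** *(a) If $t>s$ and $\int_r^tk=O(\sqrt{t-r})$ as $r\uparrow t$, then $p_{s,t}(x,\partial B)=0$ for all $x\in\overline B$.*

*(b) If $K<\infty$, then*

$$I_\delta(s,x):=\mathbb E\int_s^T\frac{U_\delta}\rho(X_t^{s,x})\,dt\le C(1+K^2).$$

*For $x\in B$, moreover, $I_\delta(s,x)\to0$ as $\delta\to0$.*

*Proof.* (a) Almost surely, every point of $\mathbb R^n$ is a limit point of $(w_t-w_r)/\sqrt{t-r}$ as $r\uparrow t$. To see this, fix an open ball with rational centre and radius. The probability of visiting it infinitely often along $r=t-1/j$ is at least its Gaussian measure. By Blumenthal's zero–one law for the reversed Brownian motion, that probability is one.

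Suppose that $z=X_t\in\partial B$ on such a path. For $r$ near $t$ we have $z\cdot X_r>0$, and hence $z\cdot v(r,X_r)\le k(r)$. Therefore

$$0\le z\cdot(X_t-X_r)\le C\sqrt{t-r}+z\cdot(w_t-w_r)$$

for all $r$ near $t$. This is a contradiction.

(b) The bound follows from (10), (7) and (8).

Let $x\in B$. By (a) and (4), the continuous functions $t\mapsto\mathbb EV_\varepsilon(X_t)$ decrease to zero on $[s,T]$ as $\varepsilon\downarrow0$. Dini's theorem gives

$$\alpha(\varepsilon):=\sup_t\mathbb P(\rho(X_t)\le\varepsilon)\to0.$$

Splitting according to whether $\rho(X_t)\le\varepsilon$, we get

$$\mathbb ER_\delta(t,X_t)\le C\alpha(\varepsilon)e_\delta(t)+\theta k(t)\delta^\theta\varepsilon^{-1-\theta}.$$

By (10) and (8), $\limsup_{\delta\to0}I_\delta(s,x)\le CK^2\alpha(\varepsilon)$. Now let $\varepsilon\to0$. ∎

Assume $K<\infty$, and let $f=S[f_0,\sigma]$ with $f_0$ and $\sigma$ finite. By Lemma 7(a), each $f_t$ is carried by $B$. Itô's formula and Fubini's theorem show that $f$ is a solution. They also show that

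$$\int_B\varphi(0,\cdot)\,df_0+\int_\Sigma\varphi\,d\sigma=-\int_0^Tf_t\big((\partial_t+L)\varphi\big)\,dt\tag{13}$$

for $\varphi\in C^\infty([0,T]\times\overline B)$ with $\varphi(T,\cdot)=0$. The integrals converge absolutely by Lemma 6. In particular, $f$ determines $\sigma$.

Since $U_\delta\ge c/\delta$ on the layer $\{\delta<\rho<2\delta\}$,

$$N_\delta(f)\le C\int_BI_\delta(0,x)\,|f_0|(dx)+C\int_\Sigma I_\delta\,d|\sigma|.$$

Lemma 7(b) and dominated convergence now give

$$N^*(S[f_0,\sigma])\le C\|\sigma\|.\tag{14}$$

## 3. A comparison principle

**Lemma 8.** *Let $\kappa\in L^1$ and let $f$ be a solution. Then $f_t\in L^1_{\rm loc}(B)$ for almost every $t$.*

*Let $\chi(r,m)\ge0$ vanish for $m$ outside a compact subset of $B$. Suppose that $\chi$, $\nabla\chi$ and $\nabla^2\chi$ are continuous, and that $\chi$ is absolutely continuous in $r$ with $|\partial_r\chi|\le Ck(r)$. Then, for $s<t$,*

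$$f_t^+(\chi(t))\le f_s^+(\chi(s))+\int_s^tf_r^+\big((\partial_r+L)\chi\big)\,dr.\tag{15}$$

*Proof.* Take $\zeta\in C_c^\infty(B)$ and $\phi\in C_c^\infty(\mathbb R^n)$. Testing the equation with $\zeta e^{(t-r)\Delta/2}\phi$ gives

$$\zeta f_t=e^{t\Delta/2}(\zeta f_0)+\int_0^te^{(t-r)\Delta/2}\Big[(L\zeta)f_r-\operatorname{div}\big((\nabla\zeta+\zeta v)f_r\big)\Big]dr.$$

The integrand has $L^1$ norm at most $Ck(r)(1+(t-r)^{-1/2})$. This is integrable in $r$ for almost every $t$, which proves the first claim.

Let $f^\varepsilon$ be a mollification of $f$ in $m$. On compact subsets of $B$,

$$\partial_rf^\varepsilon=L^*f^\varepsilon+E_\varepsilon,\qquad E_\varepsilon=\operatorname{div}\big(vf^\varepsilon-(vf)^\varepsilon\big).$$

The field $v(r,\cdot)$ is smooth, with local Lipschitz constant $O(k(r))$. Friedrichs' commutator lemma [11, Lemma II.1] therefore applies whenever $f_r\in L^1_{\rm loc}$. It says that the local $L^1$ norms of $E_\varepsilon(r)$ are $O(k(r))$ and tend to zero. Hence $E_\varepsilon\to0$ in $L^1(0,T;L^1_{\rm loc})$.

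Take the convex function $\beta(u)=\frac12(u+\sqrt{u^2+\eta^2})$. It satisfies $0\le\beta'\le1$ and $|\beta-u\beta'|\le\eta/2$. The chain rule gives

$$\partial_r\beta(f^\varepsilon)\le L^*\beta(f^\varepsilon)+\tfrac\eta2|\operatorname{div}v|+|E_\varepsilon|.$$

Multiply by $\chi$, integrate, let $\eta\to0$, and then let $\varepsilon\to0$. At time $s$ use $(f_s^\varepsilon)^+\le(f_s^+)^\varepsilon$. At time $t$ use lower semicontinuity of the positive part. The time integral converges by dominated convergence. This gives (15). ∎

Write $N_*(f;s,t)$ for $N_*$ with the time integral restricted to $(s,t)$.

**Lemma 9.** *If $K<\infty$, every solution on $[s,t]$ satisfies*

$$f_t^+(B)\le f_s^+(B)+C\,N_*(f^+;s,t),$$

*where $C$ depends only on $b$ and $K$.*

*Proof.* Choose a smooth nondecreasing function $\zeta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[3/2,\infty)$. Put

$$\lambda=\frac{2K^2}\delta,\qquad A(r)=\int_0^r(k-\lambda)_+,\qquad\chi_\delta=\zeta\Big(\frac{\rho-A(r)}\delta\Big).$$

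By (4), $0\le A\le\delta/2$. So $\chi_\delta=0$ for $\rho\le\delta$ and $\chi_\delta=1$ for $\rho\ge2\delta$. By (5), $L\rho\le b^2/\rho+k$. Also $k-A'\le\lambda$. Since $\zeta'\ge0$,

$$(\partial_r+L)\chi_\delta=\frac{2|m|^2}{\delta^2}\zeta''+\frac{L\rho-A'}\delta\,\zeta'\le\frac C{\delta^2}1_{\{\delta<\rho<2\delta\}}.$$

Apply (15), and let $\delta\to0$ along a sequence attaining the lower limit. ∎

Applying Lemma 9 to $\pm(f-g)$ proves the last assertion of Theorem 1. Together with (14), this proves Theorem 1 for $q=0$, with $f_t=P_{0,t}f_0$.

The same holds for any initial time. By uniqueness, $P_{r,t}P_{s,r}=P_{s,t}$ on finite measures on $B$.

**Remark.** The condition $b>2$ is necessary in Theorem 1. Lemmas 8 and 9 hold for all $b>0$. Let $b\le2$, $\kappa=0$ and $f_0=\rho^{b/2}$, and suppose that $N_*(f)=0$. Lemma 9, applied to $-f$ and to $f-\rho^{b/2}$, gives $0\le f\le\rho^{b/2}$. Testing with $\zeta(\rho/\delta)$ gives conservation of mass. Hence $f=\rho^{b/2}$, which contradicts $N_*(\rho^{b/2})>0$.

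## 4. Proofs of Theorems 1 and 2

Throughout this section $K<\infty$.

**Lemma 10.** *Let $f$ be a solution with every $f_t$ finite. Suppose that every partition $0=t_0<\dots<t_J=T$ satisfies*

$$\sum_ia_i\le\Lambda,\qquad a_i:=\sup_{t_{i-1}\le r\le t_i}\|f_r-P_{t_{i-1},r}f_{t_{i-1}}\|.$$

*Then $f=S[f_0,\sigma]$ with $\|\sigma\|\le\Lambda$. If $f_t\ge P_{s,t}f_s$ for all $s<t$, then $\sigma\ge0$.*

*Proof.* Take $t_i=iT2^{-l}$, and define

$$\nu_i=f_{t_i}-P_{t_{i-1},t_i}f_{t_{i-1}},\qquad\sigma_l=\sum_i\delta_{t_i}\otimes\nu_i.$$

Then $\|\sigma_l\|\le\Lambda$. A subsequence converges weakly-$*$ to a measure $\sigma$ on $[0,T]\times\overline B$. Under the last hypothesis of the lemma, $\sigma\ge0$.

Let $\varphi\in C_c^2(B)$. The family $f_r-P_{t_{i-1},r}f_{t_{i-1}}$ is a solution that vanishes at $r=t_{i-1}$. Therefore

$$\sum_i|\nu_i(\varphi)|\le C_\varphi\sum_ia_i\int_{t_{i-1}}^{t_i}k\le C_\varphi\Lambda\max_i\int_{t_{i-1}}^{t_i}k\longrightarrow0.\tag{16}$$

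So $\sigma$ annihilates every product of such a $\varphi$ with a continuous function of time. Hence $\sigma$ is carried by $[0,T]\times\partial B$.

Fix a dyadic time $t$. For large $l$, telescoping gives

$$f_t=P_{0,t}f_0+\sum_{t_i\le t}P_{t_i,t}\nu_i.$$

The function $u(s,x)=p_{s\wedge t,t}(x,\varphi)$ is continuous on $[0,T]\times\overline B$, and it vanishes on $[t,T]\times\partial B$. By (16),

$$(f_t-P_{0,t}f_0)(\varphi)=\sigma_l(u)-\sum_{t_i>t}\nu_i(\varphi)\longrightarrow\sigma(u).$$

Thus $f_t=S[f_0,\sigma|_\Sigma]_t$ for dyadic $t$, and for all $t$ by continuity. ∎

### Proof of Theorem 2(a)

Injectivity follows from (13), and the upper bound is (14).

Suppose that $f_0$ is finite and $N_*(f)<\infty$. By Lemma 9 applied to $\pm f$, every $f_t$ is finite. Now apply Lemma 9 to $\pm(f_r-P_{t_{i-1},r}f_{t_{i-1}})$. The subtracted solution has $N^*=0$, so

$$a_i\le CN_*(f;t_{i-1},t_i).$$

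A sum of lower limits is at most the lower limit of the sum. Hence $\sum a_i\le CN_*(f)$. Lemma 10 gives surjectivity and the lower bound. ∎

### Proof of Theorem 2(b)

Let $Q\subset B$ be compact, and put $g_t=P_{s,t}(1_Qf_s)$. Then $(g-f)^+\le g$, $N^*(g)=0$ and $g_s\le f_s$. Lemma 9 gives $g\le f$. Letting $Q$ increase to $B$, we obtain

$$f_t\ge P_{s,t}f_s\qquad(s\le t).$$

Fix $T'<T$. The continuous functions $p_{s,T}(x,V_\varepsilon)$ decrease to zero on $[0,T']\times\overline B$ as $\varepsilon\downarrow0$, by Lemma 7(a). By Dini's theorem, there is $\varepsilon>0$ such that $p_{s,T}(x,\{\rho\ge\varepsilon\})\ge\frac12$ on that set. Consequently

$$f_s(B)\le2f_T(\{\rho\ge\varepsilon\})<\infty\qquad(s\le T').$$

The operators $P_{s,t}$ preserve mass. So for a partition of $[0,T']$ we have $a_i=f_{t_i}(B)-f_{t_{i-1}}(B)$, and $\sum a_i\le f_{T'}(B)$. Lemma 10 gives the representation on $[0,T']$ with $\sigma\ge0$. By (13), these measures are unique, and hence consistent as $T'\uparrow T$. ∎

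### Proof of Theorem 2(c)

By (8) and dominated convergence, $\int e_\delta\to0$. By (7), for every $\eta>0$,

$$\mathbb E\int_s^TkU_\delta(X_t)\,dt\le\eta I_\delta(s,x)+C_\eta\int_0^Te_\delta.$$

Since $I_\delta$ is bounded, the left side tends to zero.

Take $0\le j\in C_c((0,\infty))$, and set

$$\psi(u)=\frac12\int_u^\infty y^{-b/2}\int_0^yz^{b/2-1}j(z)\,dz\,dy.$$

Then $\psi\in C^2([0,\infty))$, $\psi(\infty)=0$, and

$$2\psi''+\frac bu\psi'=-\frac ju,\qquad\psi(0)=\frac{\int j}{b-2},\qquad|\psi'(u)|\le C(1+u)^{-1-\theta}.$$

Let $\psi_\delta=\psi(\rho/\delta)$. For smooth $\phi$, formula (5) gives

$$(\partial_t+L)(\phi\psi_\delta)=-|m|^2\phi\,\frac{j(\rho/\delta)}{\delta\rho}+O(kU_\delta)+O\big((k+\rho^{-1})\psi_\delta\big).$$

Apply Itô's formula on $[s,T]$ to $X^{s,x}$, with $(s,x)\in\Sigma$. The first error term contributes $o(1)$, as just shown. The second error term and the terminal value contribute $o(1)$ by dominated convergence, using Lemmas 6 and 7(a). Also $|m|^2=b+O(\delta)$ where $j(\rho/\delta)\ne0$, and $I_\delta$ is bounded. Therefore

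$$\mathbb E\int_s^T\phi(t,X_t)\,\frac{j(\rho(X_t)/\delta)}{\delta\rho(X_t)}\,dt\longrightarrow\frac{\int j}{b(b-2)}\,\phi(s,x).$$

The bound on $I_\delta$ extends this to continuous $\phi$. For $\phi\ge0$, approximation of $j$ from above and below extends it to $j=1_{(1,2)}$, and linearity removes the sign condition.

Now integrate against $\sigma$, using dominated convergence. The term $P_{0,t}f_0$ contributes nothing, by (14). ∎

### Proof of Theorem 1

We claim that

$$N^*\big(S[0,c_bq\,dS\,dt]-\rho q\big)=0\qquad\text{for all }q\in L^1(\Sigma).\tag{17}$$

By (14), the left side is a seminorm in $q$ bounded by $C\|q\|_1$. So we may assume that $q\in C^\infty([0,T]\times\overline B)$ and that $q$ is constant along rays near $\partial B$.

Put $g=\rho q$ and $F=\partial_tg-L^*g$. Since $vg=\rho q\,\kappa m-\frac b2qm$, we have $|F|\le Ck(t)$. Define

$$G_t=P_{0,t}g_0+\int_0^tP_{s,t}F_s\,ds.$$

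Lemma 7(b) and dominated convergence give $N^*(G)=0$. The difference $g-G$ is a solution with zero initial value and finite $N^*$. By Theorem 2(a), $g-G=S[0,\sigma]$ for some $\sigma$.

To identify $\sigma$, take $\varphi$ as in (13). Itô's formula gives

$$-\iint G\,(\partial_t+L)\varphi=\int g_0\varphi(0)+\iint F\varphi.$$

Let $\mathbf n$ be the outer normal. On $\partial B$ we have $g=0$ and

$$\big(vg-\tfrac12\nabla g\big)\cdot\mathbf n=\sqrt b\,(1-b/2)\,q=-c_bq.$$

Integration by parts therefore gives

$$-\iint g\,(\partial_t+L)\varphi=\int g_0\varphi(0)+\iint F\varphi+c_b\int_\Sigma q\varphi.$$

Subtracting and comparing with (13) yields $\sigma=c_bq\,dS\,dt$. This proves (17).

Thus $f=S[f_0,c_bq\,dS\,dt]$ satisfies $N^*(f-\rho q)=0$. Its other properties follow from (3), Lemma 6 and Lemma 7(a). If $\tilde f$ has the same initial value and satisfies (2), then $N_*(\tilde f-f)=0$. Lemma 9 gives $\tilde f=f$. ∎

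## 5. Proof of Theorem 3

Let $X=X^{0,z}$ with $z=\sqrt b\,e_1$, and let $f_t$ be the law of $X_t$ restricted to $B$. By Itô's formula, $f$ is a solution with $f_0=0$. Since $h$ is monotone and integrable, $k(t)\le C/t$. Lemma 7(a) then gives $f_t(B)=1$ for all $t>0$.

**Step 1: a bound for $N_\delta(f)$.** On $D=\{m\in\overline B:m_1>\sqrt{b/2}\}$ we have

$$m\cdot\kappa m=h\,(m_2^2-m_1^2)\le0.$$

So on $D$, (6) and (7) hold with $k$ replaced by $n+b$. Using $k\le C/t$ outside $D$, we get

$$LV_\delta\le-\gamma U_\delta/\rho+C\delta^\theta\big(1+t^{-2-\theta}1_{\overline B\setminus D}\big).$$

The martingale in (12) has quadratic variation at most $16bt$. The exponential martingale inequality therefore gives $\mathbb P(X_t\notin D)\le Ce^{-c/t}$. In particular,

$$\int_0^Tt^{-2-\theta}\,\mathbb P(X_t\notin D)\,dt<\infty.$$

For $0<\tau<T$, apply Itô's formula on $[\tau,T]$ and use $f_t(B)\le1$ on $[0,\tau]$. This gives

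$$N_\delta(f)\le\frac\tau{\delta^2}+C\,\mathbb EV_\delta(X_\tau)+C\delta^\theta,\tag{18}$$

with $C$ independent of $\tau$ and $\delta$.

**Step 2: the process leaves the boundary quickly.** Let $H(\tau)=\int_0^\tau h\ge\tau h(\tau)$. Since $h$ is nonincreasing and $h\notin L^{2,\infty}$, there is a sequence $\tau\to0$ along which $H(\tau)/\sqrt\tau\to\infty$. We work along any such sequence.

Write $m=(m_1,m')$. Since $L|m'|^2\le n+2h|m'|^2$, Gronwall's inequality gives $\mathbb E|X'_\tau|^2\le C\tau$.

With probability tending to one, $X$ stays in $D$ during $[0,\tau]$. On that event,

$$0<X^1_\tau\le\sqrt b-\sqrt{b/2}\,H(\tau)+w^1_\tau,$$

and hence

$$\rho(X_\tau)\ge\sqrt b\,(\sqrt b-X^1_\tau)-|X'_\tau|^2\ge\frac b{\sqrt2}H(\tau)-\sqrt b\,|w^1_\tau|-|X'_\tau|^2.$$

It follows that $\mathbb P\big(\rho(X_\tau)\ge bH(\tau)/2\big)\to1$.

**Step 3: choice of $\delta$.** Take $\delta(\tau)=\tau^{1/4}H(\tau)^{1/2}$. Then $\tau/\delta^2\to0$ and $\delta/H(\tau)\to0$. By Step 2, $\mathbb EV_\delta(X_\tau)\to0$. So (18) gives $N_*(f)=0$.

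If $H(\tau)/\sqrt\tau\to\infty$ as $\tau\to0$, the argument applies to every sequence. Since $\delta(\tau)$ is continuous and strictly increasing from $0$, we then get $N^*(f)=0$. ∎

## 6. Proofs of Theorem 4 and Corollary 5

### The $L^p$ estimate

We use coupling by change of measure, as in [7]. Fix $t>0$ and $x,y\in B$. Let $Y$ be the diffusion with $\kappa=0$ started at $y$. On $[0,t)$, solve

$$dX_r=-\frac{bX_r}{2\rho(X_r)}\,dr-\frac{X_r-Y_r}{t-r}\,dr+dw_r,\qquad X_0=x.$$

Monotonicity gives $|X_r-Y_r|\le|x-y|(t-r)/t$. So the extra drift is bounded by $2\sqrt b/t$. A bounded drift only adds a constant to $k$ in (6), so the stopping argument of Lemma 6 shows that $X$ stays in $B$. Moreover, $X_r\to Y_t$ as $r\uparrow t$.

Set

$$\xi_r=-\kappa X_r-\frac{X_r-Y_r}{t-r},\qquad\Gamma=b\big(\|\kappa\|_2^2+4/t\big).$$

Then $dX=v(r,X)\,dr+(dw+\xi\,dr)$ and $\int_0^t|\xi|^2\le2\Gamma$. The density

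$$Z=\exp\Big(-\int_0^t\xi\cdot dw-\frac12\int_0^t|\xi|^2\Big)$$

therefore satisfies $\mathbb EZ^p\le e^{p(p-1)\Gamma}$.

By Girsanov's theorem and the pathwise uniqueness in Lemma 6, $Y_t$ has law $p_{0,t}(x,\cdot)$ under $Z\,d\mathbb P$. Let $p'=p/(p-1)$. For $\phi\in C(\overline B)$, Hölder's inequality gives

$$|p_{0,t}(x,\phi)|\le e^{(p-1)\Gamma}\big(\mathbb E|\phi(Y_t)|^{p'}\big)^{1/p'}.$$

For $\kappa=0$, the density $M$ is a stationary solution with $N^*(M)=0$. By Theorem 1, it is invariant for $Y$. Raise the last inequality to the power $p'$ and integrate against $M(y)\,dy$. This gives

$$|p_{0,t}(x,\phi)|\le e^{(p-1)\Gamma}\|\phi\|_{L^{p'}(M\,dm)}.$$

By continuity, this also holds for $x\in\partial B$. Integration against $|\mu|$ and duality give the first estimate.

### The pointwise estimate

We use the De Giorgi–Nash–Moser estimate in the following form [12]. Let $g$ be a weak energy solution of $\partial_rg=\operatorname{div}(\mathsf A\nabla g+\mathsf b g)$ on

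$$Q=(t-\ell^2,t]\times\{|y-m|<\ell\},$$

where $\mathsf A$ is bounded and uniformly elliptic and $|\mathsf b|\le C/\ell$. Then $g$ is continuous, and $|g(t,m)|^2\le C|Q|^{-1}\int_Qg^2$.

For times bounded away from zero, the first estimate gives $f\in L^\infty_tL^2_{\rm loc}$, so $vf\in L^2_tL^2_{\rm loc}$. The local energy estimate for the heat equation then gives $\nabla f\in L^2_tL^2_{\rm loc}$.

Fix $t\ge t_0$ and $m\in B$. Put $\ell=\eta\rho(m)$, where $\eta>0$ is small, independent of $(t,m)$, and such that $\ell^2\le t_0/2$. Let $\Phi'=\kappa\Phi$ with $\Phi(t)=I$. On $Q$ we have $|\Phi-I|\le C\ell$. For small $\eta$ it follows that

$$\rho(m)/2\le\rho(\Phi y)\le2\rho(m).$$

The function $g(r,y)=\det\Phi(r)\,f(r,\Phi(r)y)$ solves

$$\partial_rg=\operatorname{div}\Big(\tfrac12\Phi^{-1}\Phi^{-\mathsf T}\nabla g+\frac{by}{2\rho(\Phi y)}\,g\Big),$$

so the quoted estimate applies. For $p\ge2$, Hölder's inequality and the $L^p$ estimate give

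$$|f(t,m)|\le C\Big(\frac1{|Q|}\int_Q|g|^p\Big)^{1/p}\le C\|\mu\|\,\rho^{b/2}\rho^{-(n+b/2)/p}e^{Cp},$$

with $C$ independent of $p$. Choosing $p=2+\sqrt{\log(b/\rho)}$ completes the proof of Theorem 4. ∎

### Proof of Corollary 5

Fix $s\in(0,T)$ and $z\in\partial B$. Put $f_t=0$ for $t\le s$, and $f_t=p_{s,t}(z,\cdot)$ for all $t>s$. This is a distributional solution on $\mathbb R\times B$ of a parabolic equation with smooth coefficients, so it is smooth there.

For each $t>s$, Theorem 4 with initial time $s$ shows that $f/\rho\to0$ uniformly at the boundary, because $b>2$. For $t\le s$ this is trivial. However, $f_t(B)=1$ for $t>s$. ∎
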